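# An elementary proof of bootstrap validity for projected tail index specification tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Li and Song proved that their projected Cramér–von Mises and Kolmogorov–Smirnov tests for conditional tail index models have asymptotically correct size under the multiplier bootstrap. We give a short, self-contained proof. Each summand of the test process, projection included, is the distribution function of a signed measure of controlled total variation. Doob's inequality then shows that one finite grid approximates the test process, its bootstrap copies and its Gaussian counterpart. The same grid gives anti-concentration, and the ordinary central limit theorem finishes the proof. The argument covers regular and asymptotically singular designs together, and needs only two moments of the multipliers.

## 1. The theorem

### 1.1 Setting

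We follow Peng, Li and Song [PLS]. From an i.i.d. sample of pairs $(Y,X)$ with $X\in\mathbb R^p$, keep the $N$ pairs with $Y>u$. As in [PLS], we condition throughout on $N$ and on the retained covariates $x_1,\dots,x_N$, and let $u,N\to\infty$. The covariates thus form a deterministic triangular array, which need not converge in any sense. The log excesses $Z_i=\log(Y_i/u)$ are independent, with
$$p_i(t):=P(Z_i>t)=\overline F(ue^t\mid x_i)/\overline F(u\mid x_i),$$
where $\overline F$ is the conditional survival function of $Y$.

Write $\operatorname{avg}$ for an average over $1,\dots,N$, and $\|\cdot\|$ for the supremum norm. Inequalities between vectors are coordinatewise. Constants $c,C>0$ do not depend on $N$, $u$ or $i$, and $N$ is always taken large enough. The model for the tail index is $\gamma(x;\theta)$, with $\theta$ in a Euclidean parameter set.

**(H)** (The null hypothesis and Assumption 1 of [PLS].) The tail index $\gamma_0$ is bounded above and away from zero. It equals $\gamma(\cdot\,;\theta_0)$ almost everywhere, hence almost surely at every $x_i$. Uniformly in $x$ and $y\ge y_0$,
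$$\overline F(y\mid x)=c(x)y^{-1/\gamma_0(x)}\{1+b(x)y^{-\beta(x)}+O(y^{-\beta(x)-\eta(x)})\},$$
where $c(x)>0$, $b$ is bounded, $\underline\beta=\inf\beta>0$ and $\underline\eta=\inf\eta>0$.

**(S)** (Assumption 2(i).) The point $\theta_0$ is interior. Near $\theta_0$ and uniformly in $x$, the function $\gamma(x;\cdot)$ is bounded above and away from zero, its first two derivatives are bounded, and its second derivative is Lipschitz.

Put $\delta=u^{-\underline\beta}$, $\ell_i(\theta)=\log\gamma(x_i;\theta)$ and $\Sigma=\operatorname{avg}\nabla\ell_i(\theta_0)\nabla\ell_i(\theta_0)^{\mathsf T}$. Let $\lambda_N$ be the least eigenvalue of $\Sigma$. We assume one of two design conditions.

**(D1)** (Assumption 2(ii).) $\lambda_N\ge c$.

**(D2)** (The log-linear model and Assumption 5.) We have $\log\gamma(x;\theta)=f(x)^{\mathsf T}\theta$ with $f$ bounded, $\lambda_N>0$, and
$$\operatorname{avg}|\Sigma^{-1/2}f(x_i)|^4\le C,\qquad \lambda_N^{-1/2}(\delta+N^{-1/2})\to0.$$

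Let $\hat\theta$ and $\theta_u$ be the local minimizers near $\theta_0$ of
$$Q_N=\operatorname{avg}(\ell_i+Z_ie^{-\ell_i})\qquad\text{and}\qquad Q=EQ_N.$$
Define the following functions of $t>0$, $x\in\mathbb R^p$ and $\theta$:
$$S_i=\exp(-te^{-\ell_i}),\qquad r_i=1\{Z_i>t\}-S_i,\qquad d_i=\nabla S_i,\qquad M=\operatorname{avg}d_jd_j^{\mathsf T},$$
$$h_i=1\{x_i\le x\}-d_i^{\mathsf T}M^{-1}\operatorname{avg}_j\bigl(d_j1\{x_j\le x\}\bigr),\qquad \psi_i=h_ir_i .$$
The $h_i$ are least-squares residuals, so
$$\sum_i h_id_i=0.\tag{1}$$

We regard $\psi_i(\theta)$ as a function of $w=(t,x)$. The test process, bootstrap process and bias are
$$U=N^{-1/2}\sum_i\psi_i(\hat\theta),\qquad U^*=N^{-1/2}\sum_i\xi_i\psi_i(\hat\theta),\qquad \mu=N^{-1/2}\sum_iE\psi_i(\theta_u).$$
The multipliers $\xi_i$ are i.i.d. and independent of the data, with mean $0$ and variance $1$. With independent Brownian bridges $\mathbb B_i$, put
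$$G(t,x)=N^{-1/2}\sum_i h_i(t,x;\theta_u)\,\mathbb B_i(p_i(t)).$$
This right-continuous Gaussian process has the covariance of $N^{-1/2}\sum_i\psi_i(\theta_u)$. It is the process $G_N$ of [PLS]. Let $\sigma(w)$ be the standard deviation of $G(w)$.

Fix a compact interval or finite set $\mathcal T\subset(0,\infty)$ and a probability measure $W$ on it. Let $q$ be either of the seminorms
$$q(V)=\sup_{\mathcal T\times\mathbb R^p}|V|,\qquad q(V)=\Bigl(\int\operatorname{avg}V(t,x_i)^2\,dW(t)\Bigr)^{1/2}.$$
Then $q(U)$ is the Kolmogorov–Smirnov statistic or the square root of the Cramér–von Mises statistic. Taking the square root changes none of the statements below. Set
$$F(z)=P(q(G)\le z),\qquad F^*(z)=P(q(U^*)\le z\mid\text{data}),$$
and let $c^*$ be the $(1-\alpha)$ quantile of $F^*$, where $0<\alpha<1$. All these objects depend on $N$.

**Theorem.** *Assume (H), (S), and either (D1) or (D2).*

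**(a)** *In a fixed ball around $\theta_0$, the local minimizer $\theta_u$ exists and is unique. The same holds for $\hat\theta$ with probability tending to one. Moreover,*
$$|\Sigma^{1/2}(\theta_u-\theta_0)|=O(\delta),\qquad |\Sigma^{1/2}(\hat\theta-\theta_u)|=O_p(N^{-1/2}).$$

**(b)** *If $q(\sigma)\ge c$ (Assumption 3), then*
$$\sup_z|P(q(U-\mu)\le z)-F(z)|\to0,\qquad \sup_z|F^*(z)-F(z)|\xrightarrow{p}0 .$$

**(c)** *If also $q(\mu)\to0$ (Assumption 4), then*
$$\sup_z|P(q(U)\le z)-F(z)|\to0,\qquad P(q(U)>c^*)\to\alpha .$$

### 1.2 Previous results and what is new

The theorem is due to [PLS], for multipliers with a finite moment of some order greater than two. Under (D1), part (c) is their main size result, Theorem 4.2, and part (b) is their Proposition 4.1. Under (D2), the theorem together with the expansions (10) and (11) below is their Theorem 4.3. Their power theorems are separate results and are not treated here.

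The only earlier proof I know is theirs. It passes through an estimation theorem, an expansion of the process, and Gaussian and multiplier approximations, with singular designs treated in a further theorem. Its details are in a supplement that I have not seen. My comparison is therefore with the route described in their main text and with the general tools available for such a result.

Those tools include:

- functional central limit theorems for triangular arrays [Po; VW, §2.11] and their conditional multiplier versions [Ko];
- versions without a limiting covariance [PN], and Gaussian couplings for suprema [CCK];
- anti-concentration theorems for Gaussian suprema [Gi].

The limit theorems and couplings rest on entropy bounds and chaining.

**The contribution of this paper is a proof that uses none of these tools.** It has three simplifications.

1. The whole summand $\psi_i$ is treated as one signed measure. No separate limit theory is needed for the projection term, the fitted survival function or the limiting design.
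2. One lemma, using a single grid, controls parameter estimation, approximates all three processes, and yields anti-concentration for both statistics.
3. One unconditional, finite-dimensional central limit theorem gives both the Gaussian and the bootstrap approximation, under either design condition.

The proof also removes the extra moment condition on the multipliers, and gives the limiting size for a fixed number of bootstrap draws (Section 5).

Several ingredients are classical. Maximal inequalities obtained one coordinate at a time go back to Wichura [Wi] and Cairoli [Ca]. Functions of bounded variation are represented by signed measures in [GLW]. The grid argument is patterned on the textbook proof of Donsker's theorem. Conditioning on rays is an instance of the fibering method [DL]. The use of two bootstrap copies is Hoeffding's device [Ho], developed in [BK] and [PN].

Beyond elementary probability, we use three textbook facts.

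- **Doob's inequality.** A nonnegative submartingale satisfies $E\max_{j\le n}M_j^4\le(4/3)^4EM_n^4$.
- **Symmetrization** [VW, Lemma 2.3.6]. For independent processes $V_i$ and independent random signs $\varepsilon_i$, we have $E\|\sum(V_i-EV_i)\|^2\le4E\|\sum\varepsilon_iV_i\|^2$.
- **Lindeberg's theorem in $\mathbb R^n$.** Sums of independent centered vectors that satisfy Lindeberg's condition and have convergent covariances converge weakly to the corresponding normal law. Like all weak convergence in $\mathbb R^n$, this is uniform over test functions with a common bound and Lipschitz constant [Du, Theorem 11.3.3].

## 2. Sums of random signed measures

This section does not involve the tail model. For each $N$, let $\nu_1,\dots,\nu_N$ be independent random finite signed measures on $\mathbb R^k$, with $k$ fixed. Put
$$V_i(w)=\nu_i((-\infty,w]),\qquad \|V_i\|_v=|\nu_i|(\mathbb R^k),\qquad \mathbb V=N^{-1/2}\sum_i(V_i-EV_i).$$
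Define a nonrandom measure $\kappa$, whose total mass $K$ we assume finite, by
$$\kappa(A)=\operatorname{avg}E\bigl[\|V_i\|_v\,|\nu_i|(A)\bigr],\qquad K=\operatorname{avg}E\|V_i\|_v^2 .$$
We will use the uniform integrability condition
$$\lim_{s\to\infty}\limsup_{N\to\infty}\ \operatorname{avg}E\bigl[\|V_i\|_v^2\,1\{\|V_i\|_v>s\}\bigr]=0,\tag{UI}$$
which implies $K=O(1)$.

**The grid.** Fix an integer $m$. On the $j$th axis take cut points $-\infty=y_0\le y_1\le\dots\le y_m=\infty$, where for $0<l<m$ the point $y_l$ is the $l/m$ quantile of the $j$th marginal of $\kappa$. Each of the $km$ open slabs $\{w:y_{l-1}<w_j<y_l\}$ has $\kappa$-mass at most $K/m$, even if $\kappa$ has atoms.

Let $\pi(w)$ round each coordinate of $w$ down to a cut point. Then $\pi$ takes at most $m^k$ values. Functions are set to zero at points with a coordinate $-\infty$. All processes below are right-continuous, so their suprema are measurable.

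**Lemma 1.** *With $C$ depending only on $k$:*

*(a) $E\|\mathbb V\|^2\le CK$.*

*(b) Under (UI), for fixed $m$, we have $E\|\mathbb V-\mathbb V\circ\pi\|^2\le CKm^{-1/2}+o(1)$.*

*(c) If $G$ is a right-continuous centered Gaussian process with the covariance of $\mathbb V$, then $E\|G-G\circ\pi\|^2\le CKm^{-1/2}$.*

*Proof.* For fixed numbers $c_i$, fixed points $\zeta_i\in\mathbb R^k$ and independent random signs $\varepsilon_i$,
$$E\sup_w\Bigl|\sum_i\varepsilon_ic_i1\{\zeta_i\le w\}\Bigr|^4\le(4/3)^{4k}E\Bigl|\sum_i\varepsilon_ic_i\Bigr|^4\le C\Bigl(\sum_ic_i^2\Bigr)^2.\tag{2}$$
To see this, order the points by their first coordinate, and let a prime denote the other coordinates. A constraint on the first coordinate selects an initial segment $i\le n$. The sequence
$$n\mapsto\sup_{w'}\Bigl|\sum_{i\le n}\varepsilon_ic_i1\{\zeta_i'\le w'\}\Bigr|$$
is a maximum of finitely many absolute values of martingales, hence a submartingale. Doob's inequality removes the first coordinate at the cost of a factor $(4/3)^4$. Repeating this $k$ times gives (2).

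Next we replace each measure by one atom. Given the measures, draw points $\zeta_i$ independently from $|\nu_i|/\|V_i\|_v$. Let $L_i=\pm\|V_i\|_v$, with the sign of $d\nu_i/d|\nu_i|$ at $\zeta_i$. (If $\nu_i=0$, take $L_i=0$ and $\zeta_i=0$.) Then
$$V_i(w)=E[L_i1\{\zeta_i\le w\}\mid\nu_i].$$
For a Borel set $A$, put
$$R_A(w)=N^{-1/2}\sum_i\varepsilon_iL_i1\{\zeta_i\in A,\ \zeta_i\le w\},\qquad \hat\kappa(A)=\operatorname{avg}L_i^21\{\zeta_i\in A\},$$
and write $R=R_{\mathbb R^k}$. Note that $E\hat\kappa(A)=\kappa(A)$. Symmetrization and Jensen's inequality give
$$E\|\mathbb V\|^2\le4E\|R\|^2,\qquad E\|\mathbb V-\mathbb V\circ\pi\|^2\le4E\|R-R\circ\pi\|^2 .$$
By (2), the expectation over the signs satisfies $E_\varepsilon\|R_A\|^4\le C\hat\kappa(A)^2$. In particular $E_\varepsilon\|R\|^2\le C\hat\kappa(\mathbb R^k)$, which proves (a).

For (b), round the coordinates one at a time. Each rounding changes $R$ by zero or by a value of $R_A$ for a slab $A$. Hence $\|R-R\circ\pi\|\le k\max_A\|R_A\|$, where $A$ runs over the $km$ slabs. Also,
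$$E_\varepsilon\max_A\|R_A\|^2\le C\Bigl(\sum_A\hat\kappa(A)^2\Bigr)^{1/2}\le C\Bigl(\sum_A\kappa(A)^2\Bigr)^{1/2}+C\sum_A|\hat\kappa(A)-\kappa(A)|.$$
The first term on the right is at most $CKm^{-1/2}$. For the second, split according to whether $|L_i|\le s$, and bound the variance of the truncated part:
$$E|\hat\kappa(A)-\kappa(A)|\le s^2N^{-1/2}+2\operatorname{avg}E\bigl[L_i^21\{|L_i|>s\}\bigr].$$
Letting $N\to\infty$ and then $s\to\infty$ proves (b).

For (c), fix $N$ and take $n$ independent copies of each $\nu_i$. As $n\to\infty$, this array of $nN$ measures satisfies (UI). It has the same $\kappa$ and the same grid, and its normalized centered sum has the covariance of $G$. For any finite set $I\subset\mathbb R^k$, part (b), the central limit theorem and Fatou's lemma give
$$E\max_{w\in I}|G(w)-G(\pi(w))|^2\le CKm^{-1/2}.$$
Let $I$ increase to $\mathbb Q^k$ and use right-continuity. ∎

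For the rest of this section, $G$ is as in Lemma 1(c), with standard deviation $\sigma$. We take $k=p+1$, let $q$ be either seminorm of Section 1, and let $F$ be the distribution function of $q(G)$. Note that $q\le\|\cdot\|$.

**Lemma 2.** *If $K\le C$ and $q(\sigma)\ge c$, then $P(z\le q(G)\le z+\varepsilon)\to0$ as $\varepsilon\downarrow0$, uniformly in $z$ and $N$. In particular, $F$ is continuous.*

*Proof.* *Near zero.* There is a probability measure $\rho$ on $\{\sigma>0\}$ such that
$$\int(G/\sigma)^2\,d\rho\le Cq(G)^2.$$
For the supremum, take a point mass at a point where $\sigma\ge c/2$. For the $L^2$ seminorm, reweight its measure by $\sigma^2/q(\sigma)^2$.

If $q(G)\le r$, Markov's inequality gives $\rho\{|G/\sigma|\le Cr\}\ge1/2$. This random mass has expectation $O(r)$, because each $G(w)/\sigma(w)$ is standard normal. Hence
$$P(q(G)\le r)\le Cr.\tag{3}$$

*Away from zero.* Let $z\ge r>0$. Write the grid values of $G$ as linear functions of a standard normal vector $g\in\mathbb R^{m^k}$ that is jointly Gaussian with $G$. (Orthonormalize them, and pad with independent normals if necessary.) Then
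$$G=G_1+G_2,\qquad G_1=E[G\mid g],$$
where $G_1$ is linear in $g$ and $G_2$ is independent of $g$. With $D=G-G\circ\pi$ we have $G_2=D-E[D\mid g]$. So Lemma 1(c) gives $E\|G_2\|\le Cm^{-1/4}$.

Write $G_1=|g|H$, where $H$ depends only on $g/|g|$. Condition on $(H,G_2)$, which is independent of $|g|$, and suppose that $\|G_2\|\le r/2$. The function $\phi(s)=q(sH+G_2)$ is convex, and $\phi(0)\le r/2$. If $0<s<s'$ and both $\phi(s)$ and $\phi(s')$ lie in $[z,z+\varepsilon]$, convexity gives
$$\varepsilon\ge\phi(s')-\phi(s)\ge\frac{s'-s}{s}\,\{\phi(s)-\phi(0)\}\ge\frac r2\log\frac{s'}s .$$
Thus the event $q(G)\in[z,z+\varepsilon]$ confines $\log|g|$ to an interval of length $2\varepsilon/r$. The density of $\log|g|$ is bounded by a constant $C_m$.

Using (3) for $z<r$, we obtain for every $z$
$$P(z\le q(G)\le z+\varepsilon)\le C(r+\varepsilon)+Cm^{-1/4}/r+2C_m\varepsilon/r .$$
Choose $r$ small, then $m$ large, then $\varepsilon$ small. ∎

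Now fix $B\ge1$ and take $B$ independent sequences of multipliers $(\xi_i^j)_i$, independent of the measures. Put
$$\mathbb V^0=\mathbb V,\qquad \mathbb V^j=N^{-1/2}\sum_i\xi_i^jV_i\quad(1\le j\le B).$$

**Lemma 3.** *Assume (UI), $q(\sigma)\ge c$ and $\operatorname{avg}\|EV_i\|^2\to0$. If $T_j=q(\mathbb V^j)+o_p(1)$ for $0\le j\le B$, then*
$$\sup_{z_0,\dots,z_B}\Bigl|P(T_0\le z_0,\dots,T_B\le z_B)-\prod_{j=0}^BF(z_j)\Bigr|\to0.\tag{4}$$

*Proof.* Since $E\xi^2=1$, the measures $\xi_i^j\nu_i$ have the same $\kappa$, and hence the same grid, as the $\nu_i$. They also satisfy (UI), because $|\xi|\,\|V_i\|_v>s$ forces one of the two independent factors to exceed $\sqrt s$. So Lemma 1(b) applies to every $\mathbb V^j$.

Fix $m$. The grid values of $\mathbb V^0,\dots,\mathbb V^B$ form a sum of independent centered vectors of fixed dimension $(B+1)m^k$. Lindeberg's condition follows from (UI). The covariance matrix is bounded and block diagonal. Block $0$ is the covariance of $G$ on the grid, and the other blocks differ from it entrywise by
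$$\operatorname{avg}EV_i(w)\,EV_i(w')=o(1).$$

Let $G^0,\dots,G^B$ be independent copies of $G$. Every subsequence has a further subsequence along which the covariance matrices converge. Along it, the grid values of $(\mathbb V^j)_j$ and of $(G^j)_j$ have the same normal limit. Moreover, $q(V\circ\pi)$ is a $1$-Lipschitz function of the grid values of $V$. By Lemma 1(b,c), it follows that
$$\limsup_{N\to\infty}\ \sup_\varphi\bigl|E\varphi(T_0,\dots,T_B)-E\varphi(q(G^0),\dots,q(G^B))\bigr|\le Cm^{-1/4},$$
where $\varphi$ ranges over $1$-Lipschitz functions bounded by $1$. Since $m$ is arbitrary, the left side is zero.

Finally, bound the indicator of $\prod_j(-\infty,z_j]$ above and below by $(1/\varepsilon)$-Lipschitz functions that agree unless some coordinate is within $\varepsilon$ of $z_j$. Letting $N\to\infty$ and then $\varepsilon\downarrow0$, Lemma 2 gives (4). ∎

## 3. Reduction of the test process

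### 3.1 Normalization

Put $\delta'=\delta^2+\delta u^{-\underline\eta}$. Dividing the expansion in (H) at $ue^t$ by the one at $u$ gives, uniformly in $i$ and $t\ge0$,
$$p_i(t)=e^{-t/\gamma_0(x_i)}\bigl\{1+b(x_i)u^{-\beta(x_i)}(e^{-\beta(x_i)t}-1)+O(\delta')\bigr\}.\tag{5}$$
The braces equal $1+O(\delta)$. Hence $EZ_i=\gamma_0(x_i)\{1+O(\delta)\}$ and $EZ_i^2\le C$.

Substitute $\theta=\theta_0+\Sigma^{-1/2}\tau$. From now on $\nabla$ denotes differentiation in $\tau$. This multiplies all the $d_i$ by one invertible matrix, so $h_i$, $\psi_i$ and (1) are unchanged. We work on the convex set
$$\mathcal B=\{\tau:|\Sigma^{-1/2}\tau|\le\rho_0\},$$
with $\rho_0>0$ small and fixed. It contains the ball of radius $\rho_0\lambda_N^{1/2}$ about $0$. Under either design condition, this radius is of larger order than $\delta+N^{-1/2}$.

Let $a_i=1$ under (D1), and $a_i=1+|\Sigma^{-1/2}f(x_i)|$ under (D2). On $\mathcal B$,
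$$|\ell_i|\le C,\qquad|\nabla\ell_i|\le Ca_i,\qquad\operatorname{avg}a_i^4\le C,\qquad\operatorname{avg}\nabla\ell_i\nabla\ell_i^{\mathsf T}\succeq I/2,\tag{6}$$
and the $\nabla^2\ell_i$ are uniformly bounded and uniformly Lipschitz. For the last inequality in (6), note that the matrix equals $I$ at $\tau=0$. It is constant under (D2), and it varies by $O(\rho_0)$ under (D1).

### 3.2 The estimator: proof of part (a)

We have
$$\nabla Q_N=\operatorname{avg}(1-Z_ie^{-\ell_i})\nabla\ell_i,$$
$$\nabla^2Q_N=\operatorname{avg}\bigl\{Z_ie^{-\ell_i}\nabla\ell_i\nabla\ell_i^{\mathsf T}+(1-Z_ie^{-\ell_i})\nabla^2\ell_i\bigr\}.$$
Thus $\nabla Q(0)=O(\delta)$ and $\nabla^2Q(0)=I+O(\delta)$. By (6) and Chebyshev's inequality, at any nonrandom point of $\mathcal B$ the gradient and Hessian of $Q_N$ differ from those of $Q$ by $O_p(N^{-1/2})$.

For small $\rho_0$, both Hessians are $\succeq I/2$ throughout $\mathcal B$, with probability tending to one. Under (D1), this holds because they vary over $\mathcal B$ by at most $C\rho_0(1+\operatorname{avg}Z_i)$, and $\operatorname{avg}Z_i\le C$ with probability tending to one. Under (D2), we have $\nabla^2\ell_i=0$ and $|\ell_i(\tau)-\ell_i(0)|\le C\rho_0$, so each Hessian dominates $e^{-C\rho_0}$ times its value at $0$.

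A function $\phi$ with Hessian $\succeq I/2$ on $\mathcal B$ has exactly one local minimizer $\tau^*$ on $\mathcal B$. For every $\tau\in\mathcal B$,
$$0\ge\phi(\tau^*)-\phi(\tau)\ge-|\nabla\phi(\tau)|\,|\tau^*-\tau|+|\tau^*-\tau|^2/4,$$
so $|\tau^*-\tau|\le4|\nabla\phi(\tau)|$.

Taking $\phi=Q$ and $\tau=0$ gives $\tau_u=O(\delta)$. So $\tau_u$ is interior and $\nabla Q(\tau_u)=0$. Taking $\phi=Q_N$ and $\tau=\tau_u$ then gives
$$\Delta:=\hat\tau-\tau_u=O_p(N^{-1/2}).$$
So $\hat\tau$ is interior with probability tending to one. This proves (a). ∎

### 3.3 The summands are signed measures

Let $t$ range over a compact interval $[t_0,t_1]\subset(0,\infty)$ containing $\mathcal T$. Extend all processes, including $G$, to $\mathbb R^{p+1}$ by making them zero for $t<t_0$ and constant in $t$ for $t\ge t_1$. The definition of $h_i$ gives
$$\psi_i(t,x)=\sum_jA_{ij}(t)\,r_i(t)\,1\{x_j\le x\},\qquad A_{ij}=1\{i=j\}-N^{-1}d_i^{\mathsf T}M^{-1}d_j.\tag{7}$$

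In the following bounds, a bound on $\nabla^2$ means a Lipschitz bound on $\nabla$ over $\mathcal B$, so no smoothness beyond (S) is used. We have $d_i=(te^{-\ell_i}S_i)\nabla\ell_i$. The scalar factor is a smooth positive function of $(t,\ell_i)$, which ranges over a compact set. So (6) gives $M\succeq cI$ and
$$|\nabla^nd_i|+|\partial_t\nabla^nd_i|\le Ca_i^{n+1}\qquad(n=0,1,2).$$
The corresponding derivatives of $M$ are $O(\operatorname{avg}a_j^{n+2})=O(1)$, and hence so are those of $M^{-1}$. The product rule and $\operatorname{avg}a_j^3\le C$ now yield
$$\sum_j\ \sup_{t_0\le t\le t_1}\bigl(|\nabla^nA_{ij}|+|\partial_t\nabla^nA_{ij}|\bigr)\le Ca_i^{n+1}\qquad(n=0,1,2).\tag{8}$$
In particular, $\|\nabla^nh_i\|\le Ca_i^{n+1}$.

The residual $r_i$ is right-continuous and bounded by $1$, has variation at most $2$ on $[t_0,t_1]$, and satisfies $\nabla r_i=-d_i$. So each term in (7) is the distribution function of the product of a Stieltjes measure in $t$ and the point mass at $x_j$. The same holds for each component of its gradient. By (8),
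$$\|\psi_i\|_v\le Ca_i,\qquad\|\nabla\psi_i\|_v\le Ca_i^2,\qquad\|\nabla\psi_i(\tau)-\nabla\psi_i(\tau')\|\le Ca_i^3|\tau-\tau'|.\tag{9}$$

### 3.4 Removing the estimated parameter

Put $V_i=\psi_i(\tau_u)$ and $e_i=Er_i(\tau_u)=p_i-S_i(\tau_u)$. By (5) and $\tau_u=O(\delta)$, we have $\|e_i\|\le Ca_i\delta$.

Let the $\xi_i$ be either the multipliers or all equal to $1$. Taylor's formula and (9) give
$$\Bigl\|N^{-1/2}\sum_i\xi_i\{\psi_i(\hat\tau)-V_i\}\Bigr\|\le|\Delta|\,\Bigl\|N^{-1/2}\sum_i\xi_i\nabla\psi_i(\tau_u)\Bigr\|+C|\Delta|^2N^{1/2}\operatorname{avg}|\xi_i|a_i^3 .$$
The last term is $O_p(N^{-1/2})$. By Lemma 1(a), (9) and $\operatorname{avg}a_i^4\le C$, the process $N^{-1/2}\sum_i\xi_i\nabla\psi_i(\tau_u)$ is uniformly within $O_p(1)$ of its mean.

For the multipliers, that mean is zero. For $\xi_i\equiv1$, the orthogonality (1) shows that it is
$$N^{-1/2}\sum_i(e_i\nabla h_i-h_id_i)=N^{-1/2}\sum_ie_i\nabla h_i=O(N^{1/2}\delta).$$
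Write $U^{*1},\dots,U^{*B}$ for the bootstrap processes built from independent multiplier sequences. In the notation of Section 2, we have proved
$$\|U-\mu-\mathbb V^0\|=O_p(N^{-1/2}+\delta),\qquad\|U^{*j}-\mathbb V^j\|=O_p(N^{-1/2}).\tag{10}$$
The first estimate is the expansion in Proposition 3.1 of [PLS], with the same remainder.

## 4. Proof of parts (b) and (c)

The $V_i$ satisfy (UI), because $\|V_i\|_v\le Ca_i$ and $\operatorname{avg}a_i^4\le C$. Also,
$$\operatorname{avg}\|EV_i\|^2=\operatorname{avg}\|h_ie_i\|^2=O(\delta^2).$$
By (10), Lemma 3 applies with $T_0=q(U-\mu)$ and $T_j=q(U^{*j})$. The marginal of $T_0$ in (4) gives the first assertion of (b).

The bootstrap copies are independent given the data, so
$$EF^*(z)=P(T_1\le z),\qquad E[F^*(z)^2]=P(T_1\le z,\ T_2\le z).$$
By (4) with $B=2$, it follows that $\sup_zE[\{F^*(z)-F(z)\}^2]\to0$. Fix $n$, and use the continuity of $F$ to choose points $z_l$ with $F(z_l)=l/n$ for $0<l<n$. By monotonicity,
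$$\sup_z|F^*(z)-F(z)|\le\frac1n+\max_l|F^*(z_l)-F(z_l)|=\frac1n+o_p(1).$$
Since $n$ is arbitrary, (b) follows.

Now suppose that $q(\mu)\to0$. Since $|q(U)-q(U-\mu)|\le q(\mu)$, Lemma 3 also applies with $T_0=q(U)$. This gives the first assertion of (c).

For small $\varepsilon>0$, choose $z_\pm$ with $F(z_\pm)=1-\alpha\pm\varepsilon$. By (b), we have $z_-<c^*\le z_+$ with probability tending to one. Therefore
$$P(q(U)>z_+)-o(1)\le P(q(U)>c^*)\le P(q(U)>z_-)+o(1).$$
The outer terms tend to $\alpha-\varepsilon$ and $\alpha+\varepsilon$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

## 5. Two consequences

**The bias and lower thresholds.** The same bounds give the bias expansion of [PLS, Proposition 3.2 and Theorem 4.3(ii)]. Let
$$b_i(t)=e^{-t/\gamma_0(x_i)}\,b(x_i)u^{-\beta(x_i)}(e^{-\beta(x_i)t}-1)=O(\delta).$$
By (5) and Taylor's formula at $\tau_u$,
$$e_i=b_i-d_i(\tau_u)^{\mathsf T}\tau_u+O(a_i^2\delta').$$
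Multiply by $h_i(\tau_u)$ and sum. The linear term vanishes by (1). Replacing $h_i(\tau_u)b_i$ by $h_i(0)b_i$ costs $O(a_i^2\delta^2)$. Thus, uniformly in $(t,x)$,
$$\mu(t,x)=N^{-1/2}\sum_ih_i(t,x;\theta_0)\,b_i(t)+O\bigl(N^{1/2}(u^{-2\underline\beta}+u^{-\underline\beta-\underline\eta})\bigr).\tag{11}$$

So $N^{1/2}u^{-\underline\beta}\to0$ always implies $q(\mu)\to0$. Suppose instead that for each $t\in\mathcal T$ there is a vector $c_{u,t}$ with $b_i(t)=d_i(t;\theta_0)^{\mathsf T}c_{u,t}$ for all $i$, as in [PLS, Corollary 3.3]. Then the sum in (11) vanishes by (1), and the weaker condition $N^{1/2}(u^{-2\underline\beta}+u^{-\underline\beta-\underline\eta})\to0$ suffices.

**A fixed number of draws.** The test implemented in [PLS] rejects when $\hat p\le\alpha$, where
$$\hat p=\frac{1+\#\{1\le j\le B:q(U^{*j})\ge q(U)\}}{B+1}.$$
Under the hypotheses of (c), take $T_0=q(U)$. By (4) and the continuity of $F$, the variables $F(T_0),\dots,F(T_B)$ converge jointly to independent uniform variables. Ties therefore have vanishing probability, and the rank of $T_0$ is asymptotically uniform. For every fixed $B$,
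$$P(\hat p\le\alpha)\to\frac{\lfloor\alpha(B+1)\rfloor}{B+1}.$$
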